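\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\TR}{\mathrm{Tr}}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\Imag}{\mathrm{Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{First order deconfinement in $SU(N)$ gluodynamics\\ on a lattice of large coordination number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $SU(N)$ gluodynamics in 3+1 dimensions has a first order deconfinement transition for every $N\ge3$, including $N=3$, when it is regularized on a cubic lattice with a large but finite number $M$ of sites per cell. The result holds for the Kogut--Susskind Hamiltonian with its magnetic term, throughout the strong coupling phase. The entropy and the Polyakov loop both jump. A gauge projected trial density matrix gives the free energy, and a one-site variational problem gives the transition temperature, with errors that vanish as a power of $M$. For sufficiently small magnetic coupling the string tension is shown to stay bounded away from zero up to the transition.
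\end{abstract}

\section{Introduction}

Polyakov \cite{pol} and Susskind \cite{sus} argued that a confining gauge theory releases its colour charges when heated. Universality arguments \cite{sy}, mean field theory \cite{kss,gk} and simulations \cite{ltw} all indicate that the transition is first order for $SU(N)$ with $N\ge3$.

Milhano \cite{mil}, reporting on \cite{kkm,gm}, obtained this conclusion by minimizing the free energy over the gauge projected Gaussian states of Kogan and Kovner \cite{kk}. The projection produces a $\sigma$-model. Its disordered phase carries no entropy and its ordered phase does, so the entropy jumps. That calculation treats one phase in mean field theory and the other in perturbation theory, and it does not bound the distance from the true free energy. Later variational calculations \cite{hrc,qr} are more refined, but their errors are also uncontrolled.

Rigorous results on the thermal transition establish that a deconfined phase exists \cite{bs,ty}, without determining the order. First order transitions have been proved for gauge models with strongly nonlinear actions \cite{es}, by a mechanism unrelated to the thermal centre symmetry. For the three-state Potts model, the spin analogue of $SU(3)$, a first order transition in three dimensions has been proved for spread out interactions \cite{bcc,gom}. We know of no corresponding theorem for $SU(3)$ gauge theory.

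Here we prove one, and we show that the variational picture becomes exact in the same regime. The colour group and the dimension keep their physical values. The large parameter is the coordination number of the spatial lattice, which we increase in the manner of the box model of He, Jauslin, Lebowitz and Peled \cite{hjlp}. The theorem concerns this regularization at fixed cutoff; it does not cover the ordinary cubic lattice or the continuum limit.

The main difficulty is the magnetic term. Each cell has of order $M^2$ links, coupled with strength of order one, while the transition is decided by free energies of order $M$. The effect of this coupling must therefore be computed to a relative accuracy better than $1/M$. We do this without a strong coupling expansion, which allows us to reach the vacuum transition that ends the strong coupling phase.

\section{The variational Ansatz}

Fix $N\ge3$. Let $\Lambda=(\mathbb Z/L\mathbb Z)^3$ with $L\ge6$ even, and let $V=L^3$. The points $x$ of $\Lambda$ are called \emph{cells}. Each cell contains $M$ sites, so there are $n=MV$ sites. Two sites are joined by a link when their cells are nearest neighbours. The coordination number is $z=6M$ and there are $3Mn$ links.

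A plaquette is a cycle through four distinct sites. The ends of a link are joined by $15M^2$ walks of three steps, of which $2z-1$ backtrack. Each link therefore lies in $D=15M^2-12M+1$ plaquettes. With $U_{wv}=U_{vw}^{-1}\in SU(N)$ on the links, the Hamiltonian is
\begin{equation}\label{H}
H(\kappa)=\sum_\ell E_\ell^2-\kappa W,\qquad W=\frac4D\sum_p\Real\tr\,U_p .
\end{equation}
Here $E^2$ is the Casimir operator, with eigenvalue $C_F=(N^2-1)/2N$ in the fundamental representation, and $\kappa\propto g^{-4}$ is nonnegative. For $M=1$ this is the usual Hamiltonian of Kogut and Susskind \cite{ks}. For every $M$ the plaquettes generate all contractible loops, so $W$ is maximal exactly on flat fields.

The relevant range of $\kappa$ is set by a one-link problem. For normalized $\psi\in L^2(SU(N))$ let $m_\psi=\av{\psi,U\psi}$, and let $\|m\|_4^4=\tr(mm^\dagger)^2$. Define
\begin{equation}\label{kstar}
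\kappa_*=\inf_\psi\frac{\av{\psi,E^2\psi}}{\|m_\psi\|_4^4}.
\end{equation}
If $\psi_\perp$ is the part of $\psi$ orthogonal to the constants, then $\|m_\psi\|\le\min(1,2\|\psi_\perp\|)$. Hence $\kappa_*\ge C_F/4N$. We shall see that, as $M\to\infty$, the strong coupling vacuum ends at $\kappa_*$.

Let $\Gamma(\Omega)$ implement the gauge transformation $U_{vw}\to\Omega_vU_{vw}\Omega_w^{-1}$. The physical partition function at $\beta=1/T$ is
\begin{equation}
Z=\int d\Omega\,Z(\Omega),\qquad Z(\Omega)=\TR\,\Gamma(\Omega)e^{-\beta H}>0 ,
\end{equation}
with normalized Haar measure. We write $Z_\kappa$ when the coupling matters. The limit $p(\beta)=\lim_L n^{-1}\ln Z$ exists by the usual argument for finite range interactions, and it is convex. The energy and entropy per site are $e(\beta\pm)=-p'(\beta\pm)$ and $s=p+\beta e$.

Functions of $\Omega$ are averaged with the probability density $Z(\Omega)/Z$. The Polyakov loop is $P_v=\tr\,\Omega_v$, and we set
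\begin{equation}
u_x=\frac1M\sum_{v\in x}P_v,\qquad \mathcal P=\frac1V\sum_xu_x,\qquad Q=\frac1{3V}\sum_{\av{xy}}\Real u_xu_y^* .
\end{equation}

The Gaussian on a group is the heat kernel $k_\beta$ of $E^2$. The lattice counterpart of the gauge projected Gaussian of \cite{kkm} is thus
\begin{equation}\label{ansatz}
\rho[U,U']\propto\int d\Omega\prod_{\ell=(v,w)}k_\beta\big(U_\ell^{-1}\Omega_vU'_\ell\Omega_w^{-1}\big).
\end{equation}
This is the Gibbs state of $H(0)$. It is invariant under multiplication of any one link by a centre element, so $\av W=0$ in it. Its free energy with respect to $H(\kappa)$ is therefore $-T\ln Z_0$, and $Z_\kappa\ge Z_0$ by the variational principle.

We parametrize the temperature by
\begin{equation}
q=e^{-\beta C_F},\qquad J=zq .
\end{equation}
The free energy will reduce to the one-site problem of \cite{kss,gk}:
\begin{equation}
f(h)=\ln\int_{SU(N)}\!\!d\Omega\,e^{2\Real(h^*\tr\,\Omega)},\quad
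\phi_J(u)=f(Ju)-J|u|^2,\quad \Phi(J)=\max_{u\in\mathbb C}\phi_J(u).
\end{equation}
Let $\mathcal M(J)$ be the set of maximizers, and let $1/J_c=\sup_{h\ne0}f(h)/|h|^2$.

\begin{lemma}\label{mf}
We have $0<J_c<1$, and $\mathcal M(J)$ is finite for every $J>0$. For $J<J_c$ it is $\{0\}$. For $J=J_c$ it contains $0$ and some nonzero points; let $u_c>0$ be the smallest modulus of these. For $J>J_c$ all maximizers have $|u|\ge u_c$, and $\Phi(J)\ge u_c^2(J-J_c)$.
\end{lemma}

\begin{proof}
The moment $\int P^jP^{*k}d\Omega$ counts invariant tensors, so it is nonnegative. It vanishes unless $N$ divides $j-k$. It equals $j!$ for $j=k\le N$, and $1$ for $(j,k)=(N,0)$. Thus $f(h)=|h|^2+O(|h|^3)$, and for real $h$
\[
e^{f(h)}=e^{h^2}+2h^N/N!+O(h^{N+1}).
\]
Since also $f(h)\le2N|h|$, the supremum defining $1/J_c$ exceeds $1$ and is attained at some $h\neq0$. The statements for $J\le J_c$ follow, with $\Phi=0$ there.

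Positivity of the moments gives $f(h)\le f(|h|)$, with equality only if $h^N\ge0$. On the real axis $\phi_J$ is analytic and tends to $-\infty$. Hence $\mathcal M(J)$ is finite.

At a maximizer, $u$ is the mean of $P$ in the Haar measure tilted by $h=Ju$. Convexity of $f$ then gives $\Phi(J')\ge\Phi(J)+(J'-J)|u|^2$ for all $J'>0$. Using this at $J$ and at $J_c$ proves the last statement.
\end{proof}

For $SU(3)$ the value found in \cite{kss} is $J_c\approx0.81$. We do not use it below.

\begin{theorem}
Fix $N\ge3$, $0<\kappa_0<\kappa_*$, and a compact interval $I\subset(0,\infty)$ with $J_c$ in its interior. There is $\gamma>0$ such that, for every $\epsilon>0$, all sufficiently large $M$ and all $\kappa\in[0,\kappa_0]$, there is a $\beta_c$ with the following properties. In each of them $\beta$ ranges over the values with $J\in I$.
\begin{enumerate}
\item[(a)] $p(\beta)=\Phi(J)+O(M^{-\gamma})$, and $C_F\beta_c=\ln(6M/J_c)+O(M^{-\gamma})$.
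\item[(b)] For $\beta>\beta_c$, each of $e$, $s$ and $\limsup_L\av{|\mathcal P|^2}$ is at most $M^{-\gamma}$.
\item[(c)] For $\beta<\beta_c$, we have $e\ge C_FJu_c^2-\epsilon$ and $\liminf_L\av{|\mathcal P|^2}\ge u_c^2-\epsilon$.
\item[(d)] There are $\lambda=\lambda(N)<1$ and $\kappa_1=\kappa_1(N,M)>0$ such that, if $\kappa\le\kappa_1$ and $\beta>\beta_c$, then for $v\in x$ and $w\in y$
\[
\limsup_L|\av{P_vP_w^*}|\le CM\lambda^{|x-y|/2}.
\]
\end{enumerate}
In particular, $p$ is not differentiable at $\beta_c$.
\end{theorem}

Throughout, $M$ is large and $J\in I$, so that $\beta=O(\ln M)$. The constants $C,c>0$ do not depend on $M$, $L$, $\kappa$ or $\beta$. We fix $r>1$ with $r^3\kappa_0<\kappa_*$, and $b>0$ with $1-3b>\max(2/3,1/r)$. We shall obtain $\gamma=b/2$.

\section{The effective $\sigma$-model}

\subsection{Paths and reflection positivity}

The Feynman--Kac formula gives
\begin{equation}\label{FK}
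Z=\int d\nu\,\exp\Big\{\kappa\int_0^\beta W(U(t))\,dt\Big\}.
\end{equation}
Here $\nu$ is Haar measure for $\Omega$ times, on each link, the unnormalized Brownian measure on paths with $U_{vw}(\beta)=\Omega_vU_{vw}(0)\Omega_w^{-1}$. We write $\mathbb P$ for the normalized measure in (\ref{FK}).

The total weight of one link is
\begin{equation}\label{K}
K(\Omega_v,\Omega_w)=\sum_Re^{-\beta C_R}\chi_R(\Omega_v)\chi_R(\Omega_w)^*=1+2q\,\Real P_vP_w^*+O(q^{4/3}).
\end{equation}
The error term holds because every nontrivial representation other than the fundamental and its conjugate has $C_R\ge\frac43C_F$. Indeed, the $k$th fundamental weight has $C_R/C_F=k(N-k)/(N-1)$, and the Casimir is superadditive in the highest weight. Likewise $k_\beta=1+O(q)$. Summing over links,
\begin{equation}\label{sigma}
\sum_\ell\ln K=JnQ+O(nM^{-1/3}),\qquad
-\sum_\ell\partial_\beta\ln K=C_FJnQ+O(nM^{-1/3}).
\end{equation}
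This is the $\sigma$-model of the Ansatz (\ref{ansatz}).

The measure $\mathbb P$ is reflection positive in coordinate planes through cells. Let $\vartheta$ be such a reflection, preserving the index of a site within its cell. Under $\nu$ the two halves of the torus are independent and identically distributed, given the variables in the planes. The only plaquettes contained in neither closed half pass through cells $x-\hat e,\,x,\,x+\hat e,\,x$, with $x$ in a plane and $\hat e$ normal to it. For $v,w\in x$ put $T_{vw}=\sum_{v'\in x+\hat e}U_{vv'}U_{v'w}$. The sum of $\Real\tr\,U_p$ over these plaquettes is
\[
\frac12\sum_x\sum_{v\ne w\in x}\tr\big[T_{vw}(\vartheta T_{vw})^\dagger\big].
\]
Since $\kappa\ge0$, expanding its exponential gives a positive combination of terms $F\,(\vartheta F)^*$, as required.

The chessboard estimate \cite{fils,bis} therefore applies. A \emph{cube} consists of the eight cells of a unit cube of $\Lambda$ and the links over its edges. If an event depends only on a cube and is invariant under the reflections of the cube, then
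\begin{equation}\label{chess}
\mathbb P(\text{it occurs on $j$ given cubes})\le\mathbb P(\text{it occurs on all cubes})^{j/V}.
\end{equation}
We combine this with H\"older's inequality, which for any event $\mathcal A$ gives
\begin{equation}\label{holder}
\mathbb P(\mathcal A)\le\nu(\mathcal A)^{1-1/r}\,Z_{r\kappa}^{1/r}/Z_\kappa .
\end{equation}

\subsection{Stability of the strong coupling vacuum}

Let $A$ be the Hermitian $Nn\times Nn$ matrix with block $U_{vw}$ on each link and zero blocks elsewhere. Counting closed walks gives
\begin{equation}\label{A4}
\TR A^4=2DW+Nnz(2z-1).
\end{equation}

\begin{lemma}\label{vac}
For $\kappa\le r^3\kappa_0$ we have $H(\kappa)\ge-CnM^{2/3}$.
\end{lemma}

\begin{proof}
We decompose the ground state by a weak measurement of the links. The idea is borrowed from the Gaussian decompositions of \cite{eld,em} and the measurement argument of \cite{bh}.

Let $\psi$ be the real normalized ground state, without the gauge constraint, and draw $U$ from $\psi^2$. Observe $X=A+M^{1/6}G$, where $G$ is Hermitian, has the same block pattern as $A$, and has independent standard complex Gaussian entries on each link. Let $\pi(X|U)$ be the density of $X$ given $U$. Let $\psi_X$ be the normalized function proportional to $\psi\sqrt{\pi(X|\cdot)}$, and let $m=\mathbb E[A|X]$. The blocks of $m$ are $m_\ell=\av{\psi_X,U_\ell\psi_X}$.

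Since $\int\pi\,dX=1$, the cross term in $\int|\nabla(\psi\sqrt\pi)|^2$ vanishes. The term $\int|\nabla\sqrt\pi|^2dX$ is $O(M^{-1/3})$ per link. By convexity of $\|\cdot\|_4^4$, the inequality defining $\kappa_*$ also holds for mixed states of a link. Hence
\begin{equation}\label{kin}
\kappa_*\,\mathbb E\sum_\ell\|m_\ell\|_4^4\le\mathbb E\av{\psi_X,H(0)\psi_X}\le\av{\psi,H(0)\psi}+CnM^{2/3}.
\end{equation}

H\"older's inequality, applied to each closed walk, gives $\TR\,m^4\le30M^2\sum_\ell\|m_\ell\|_4^4$. Moreover $A-m=-M^{1/6}(G-\mathbb E[G|X])$, and Wick's theorem gives $\mathbb E\,\TR\,G^4\le CnM^2$. The triangle inequality for the norm $(\mathbb E\,\TR(\cdot)^4)^{1/4}$ now yields, for any fixed $\delta>0$,
\[
\mathbb E\,\TR A^4\le(1+\delta)\,\mathbb E\,\TR\,m^4+C_\delta nM^{8/3}.
\]
With (\ref{A4}) and (\ref{kin}),
\[
\av{\psi,W\psi}\le\frac{(1+\delta)\,15M^2}{D\kappa_*}\av{\psi,H(0)\psi}+CnM^{2/3}.
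\]
Since $15M^2/D\to1$, the lemma follows on taking $\delta$ small.
\end{proof}

The threshold is sharp. If $\kappa>\kappa_*$, orient all links from even to odd cells and place a near minimizer of (\ref{kstar}) on each. The energy of this product state is at most $-cnM$. The ground state is positive and unique, hence gauge invariant, so this bounds the physical vacuum energy.

For $\kappa\le r^2\kappa_0$, write $H(\kappa)=(1-1/r)H(0)+H(r\kappa)/r$. Dropping the gauge constraint and using Lemma \ref{vac},
\begin{equation}\label{apriori}
0\le\ln Z_\kappa\le C\beta nM^{2/3}+CnMq^{1-1/r}\le nM^{1-3b}.
\end{equation}

This bound suffices to exclude large fields. For an edge $\av{xy}$ of $\Lambda$, let $A_{xy}$ be the part of $A$ formed by the links over that edge. Call the edge \emph{large} if $\|A_{xy}\|>M^{1-b}$. Call a cube \emph{rough} if one of its edges is large, and let $\mathcal N(t)$ be the number of rough cubes at time $t$.

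\begin{lemma}\label{rough}
For $\kappa\le r\kappa_0$, any $j$ given cubes are all rough at time $0$ with probability at most $e^{-Mj}$.
\end{lemma}

\begin{proof}
Take independent Haar links $U_{ik}$ and unit vectors $\xi,\xi'\in\mathbb C^{NM}$. The terms of $\sum_{i,k}\Real\av{\xi_i,U_{ik}\xi'_k}$ are centred and bounded by $|\xi_i||\xi'_k|$. Hoeffding's inequality and a $\frac14$-net on each sphere show that $\|A_{xy}\|>t$ has Haar probability at most $9^{4NM}e^{-t^2/8}$.

Under $\nu$, the density of $U(0)$ with respect to Haar measure is at most $(1+Cq)^{3Mn}\le e^{Cn}$. If all cubes are rough, at least $V/4$ edges are large. So this event has $\nu$-measure at most
\[
e^{Cn}2^{3V}e^{-cVM^{2-2b}}\le e^{-c'nM^{1-2b}}.
\]
By (\ref{holder}) and (\ref{apriori}), its probability obeys the same bound with a smaller $c'$. Now apply (\ref{chess}).
\end{proof}

\subsection{Integrating out the links}

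For a weight $0\le g(\Omega)\le1$, define
\[
Z^g=\int d\Omega\,g\,Z(\Omega),\qquad \mathcal E_g=-\partial_\beta\ln Z^g,\qquad \av{\,\cdot\,}_g=\av{g\,\cdot\,}/\av g .
\]
The weight will later be used to select one phase.

\begin{lemma}\label{main}
Let $\kappa\le r\kappa_0$. Then
\begin{equation}\label{exact}
0\le\ln Z_\kappa-\ln Z_0\le nM^{-b}.
\end{equation}
Along any sequence $L\to\infty$ on which $\av g$ stays bounded away from zero,
\begin{equation}\label{energy}
\limsup_L\big|\mathcal E_g/n-C_FJ\av Q_g\big|\le CM^{-b},
\end{equation}
where $C$ does not depend on $g$.
\end{lemma}

\begin{proof}
The part of $W$ containing $\ell=(v,w)$ is $\Real\tr(U_\ell B_\ell)$, where
\[
B_\ell=\frac4D\big[(A^3)_{wv}-(2z-1)U_{wv}\big]
\]
does not depend on $U_\ell$. We have $\|B_\ell\|\le4$ and $W=\frac14\sum_\ell\Real\tr(U_\ell B_\ell)$. Put $\eta_\ell=\int_0^\beta\|B_\ell(t)\|dt$.

\emph{One link.} Condition on $\Omega$ and on the paths of all other links. The link $\ell$ then evolves with the time ordered exponential $S$ of $-E^2+\kappa\,\Real\tr(UB_\ell(t))$. An operator $O$ inserted at time $0$ has conditional expectation $[O]=\TR(\Gamma SO)/\TR(\Gamma S)$.

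Expand $S$ in a Dyson series, taking $O$ to be $1$, $E^2$ or an entry of $U$. In the term of order $k$, one free propagator has duration at least $1/(k+1)$. As a map from $L^2$ to the Sobolev space $\mathsf H^2$, it has trace norm at most $C(k+1)^C$. The other propagators and $\Gamma$ are contractions on both spaces. The potential has norm at most $C\|B_\ell(t)\|$ on both, and $O$ maps $\mathsf H^2$ boundedly to $L^2$. The term is therefore bounded by $C(k+1)^C(C\eta_\ell)^k/k!$.

Multiplication of $U$ by a centre element commutes with $\Gamma$ and $E^2$. This removes the first order term for $O=1$ and $O=E^2$, and the zeroth order term for $O=U$. Also $\TR(\Gamma S)\ge Ke^{-C\eta_\ell}$ by (\ref{FK}), and $\|[U]\|\le1$. It follows that
\begin{equation}\label{one}
\|[U_\ell]\|\le C\eta_\ell,\qquad\big|[E_\ell^2]+\partial_\beta\ln K\big|\le C\eta_\ell^2e^{C\eta_\ell}.
\end{equation}

\emph{The size of $B$.} Let $A'$ be $A$ with the large edges removed, so that $\|A'\|\le6M^{1-b}$. If no cube within distance $3$ of $\ell$ is rough, then $\|(A^3)_{wv}\|\le z\|A'\|$, and so $\|B_\ell\|\le CM^{-b}$. Let $\tau_\ell$ be the total time during which such a cube is rough. Then $\eta_\ell\le1+C\tau_\ell$, and always $\eta_\ell\le C\ln M$. Consequently
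\begin{equation}\label{tau}
\eta_\ell^2e^{C\eta_\ell}\le C\eta_\ell^2+M^C\tau_\ell .
\end{equation}

For $k=4$ and $k=6$, the difference $\TR A^k-\TR A'^k$ is a sum over walks that use a large edge. Its modulus is at most $M^C\mathcal N$. Since $\TR A'^6\le\|A'\|^2\,\TR A'^4$, equation (\ref{A4}) gives
\begin{equation}\label{Bsum}
\sum_\ell\|B_\ell\|^2\le CM^{-4}(\TR A^6+nM^3)\le CM^{-2b}(W+Cn)+M^C\mathcal N .
\end{equation}

\emph{Closing the estimate.} Because $\Gamma$ commutes with $H$, the $g$-weighted expectation of a gauge invariant function of $U(t)$ is independent of $t$. Put $\Delta=\sum_\ell\av{\|B_\ell\|^2}_g$. The Cauchy--Schwarz inequality and (\ref{one}) give
\[
\sum_\ell\av{\eta_\ell^2}_g\le\beta^2\Delta,\qquad|\av W_g|\le C\beta\Delta .
\]
Insert the second bound in (\ref{Bsum}). Since $\beta M^{-2b}\to0$, we obtain
\begin{equation}\label{Delta}
\Delta\le CnM^{-2b}+M^C\av{\mathcal N}_g .
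\end{equation}

For $g=1$, Lemma \ref{rough} gives $\av{\mathcal N}\le Ve^{-M}$. Integrating $\partial_\kappa\ln Z=\beta\av W$ then proves (\ref{exact}).

For general $g$, Lemma \ref{rough} gives $\limsup_L\av{(\mathcal N/V)^j}\le e^{-Mj}$ for every $j$. By H\"older's inequality,
\[
\av{\mathcal N/V}_g\le\av g^{-1/j}\av{(\mathcal N/V)^j}^{1/j}.
\]
Letting $L\to\infty$ and then $j\to\infty$ shows that $\limsup_L\av{\mathcal N/V}_g\le e^{-M}$. Finally, $\mathcal E_g=\sum_\ell\av{[E_\ell^2]}_g-\kappa\av W_g$. Equations (\ref{sigma}), (\ref{one}), (\ref{tau}) and (\ref{Delta}) now give (\ref{energy}).
\end{proof}

Equation (\ref{exact}) says that the trial state (\ref{ansatz}) reproduces the true free energy per site to within $TM^{-b}$.

\section{Calculation of the free energy}

From now on $\kappa\le\kappa_0$.

\subsection{The one-site formula}

The action of the $\sigma$-model can be written as
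\begin{equation}\label{split}
JnQ=MJ\sum_x|u_x|^2-\frac{MJ}6\sum_{\av{xy}}|u_x-u_y|^2 .
\end{equation}
Let $\mathcal S$ be a subset of the disc $|u|\le N$, and cover it by $O(M^2)$ squares of side $1/M$. In each square choose $u_0\in\mathcal S$ and use $|u|^2=2\Real(u_0^*u)-|u_0|^2+|u-u_0|^2$. The integral over the sites of a cell then factorizes, giving
\begin{equation}\label{cell}
\int_{u_x\in\mathcal S}e^{MJ|u_x|^2}\prod_{v\in x}d\Omega_v\le CM^2\exp\Big\{M\sup_{\mathcal S}\phi_J\Big\}.
\end{equation}
Dropping the gradient term in (\ref{split}) yields $\ln Z_0\le n\Phi(J)+O(nM^{-1/3})$.

For the reverse bound, take $u\in\mathcal M(J)$ and apply Jensen's inequality with the product of Haar measures tilted by $h=Ju$. In this measure $Q$ has mean $|u|^2$, and the relative entropy per site is $2J|u|^2-f(Ju)$. Hence $\ln Z_0\ge n\Phi(J)-O(nM^{-1/3})$. With (\ref{exact}),
\begin{equation}\label{pressure}
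n^{-1}\ln Z_\kappa=\Phi(J)+O(M^{-b})\qquad(\kappa\le r\kappa_0),
\end{equation}
uniformly in $L$.

The function $\Phi$ has a kink at $J_c$. This alone does not give a transition at finite $M$, since the error term could round the kink. To exclude rounding we follow the forbidden gap strategy of \cite{bk}.

\subsection{The disordered and ordered phases}

Fix $\theta>1$ and $\lambda$ with $\theta J_c<\lambda<1$. The Haar mean of $(\Imag P)^2$ is $\frac12$. We can therefore fix $\delta>0$ so that
\[
a_v=|\Imag P_v|+\delta
\]
has Haar mean square less than $\theta/2$.

Take $J_0\in I$ and a small $\epsilon'>0$. We label cells by elements of $\mathcal M(J_0)$:
\begin{itemize}
\item a cell has label $u\ne0$ if $|u_x-u|\le\epsilon'$;
\item if $0\in\mathcal M(J_0)$, a cell has label $0$ if $|u_x|\le M^{-b/3}$ and $\sum_{v\in x}a_v^2\le\theta M/2$.
\end{itemize}
Other cells are unlabelled. The condition on $a_v$ is needed only for part (d). A cube is \emph{bad} unless its eight cells carry the same label.

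For $J$ in a neighbourhood of $J_0$ that does not depend on $M$, the integral in (\ref{cell}), restricted to unlabelled configurations, is at most $\exp\{M\Phi(J)-cM^{1-2b/3}\}$. There are three cases to check.
\begin{itemize}
\item Outside the $\epsilon'$-discs about $\mathcal M(J_0)$, continuity gives $\phi_J\le\Phi(J)-c$.
\item If $0\in\mathcal M(J_0)$, then $J_0\le J_c<1$. So for $|u|\le\epsilon'$,
\[
\phi_J(u)=-J(1-J)|u|^2+O(|u|^3)\le\Phi(J)-c|u|^2 .
\]
This covers $M^{-b/3}<|u_x|\le\epsilon'$.
\item The condition on $a_v$ fails with Haar probability at most $e^{-cM}$, while $e^{MJ|u_x|^2}=e^{o(M)}$ for $|u_x|\le M^{-b/3}$.
\end{itemize}
Finitely many such neighbourhoods cover $I$, so all estimates below are uniform on $I$.

A bad cube contains an unlabelled cell or two adjacent cells with different labels. In the second case the gradient term in (\ref{split}) supplies a factor $e^{-cM}$. Summing over the at most $C^V$ patterns of labels,
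\[
\nu(\text{all cubes bad})\le\exp\{n\Phi(J)-cnM^{-2b/3}\}.
\]
The gain $nM^{-2b/3}$ dominates the error in (\ref{pressure}). Thus (\ref{holder}) and (\ref{chess}) give
\begin{equation}\label{bad}
\mathbb P(j\text{ given cubes are bad})\le\zeta^j,\qquad\zeta=e^{-\sqrt M}.
\end{equation}

We now run a Peierls argument. Call two cubes adjacent if their sets of cells are at $\ell^\infty$ distance at most $1$, and group the bad cubes into connected clusters. By (\ref{bad}), with probability tending to one as $L\to\infty$, every cluster has fewer than $L/100$ cubes.

The \emph{island} of such a cluster consists of its cells and the cells they enclose. A cluster of $j$ cubes has an island of diameter at most $Cj$. At most $C^j$ possible clusters of size $j$ have an island containing a given cell. The exterior boundary of each island is connected \cite{tim}. The cells outside all islands therefore form a connected set, and they share one label.

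These islands are sparse. A given cell lies in an island arising from a cluster of size at least $t$ with probability at most $(C\zeta)^t$. For $k$ widely separated cells, the clusters are either disjoint or large. So all $k$ cells lie in islands with probability at most $(C\zeta)^k+o(1)$, as their separations tend to infinity. The $k$th moment of the fraction of cells in islands is thus at most $(C\zeta)^k+o(1)$ as $L\to\infty$, for every $k$. That fraction is consequently at most $2C\zeta$, with probability tending to one.

By Lemma \ref{mf}, with probability tending to one exactly one of the following holds:
\begin{align}
\text{disordered:}&\quad|\mathcal P|^2\le4M^{-2b/3},\qquad|Q|\le4M^{-2b/3};\label{dis}\\
\text{ordered:}&\quad|\mathcal P|^2\ge u_c^2-O(\epsilon'),\qquad Q=|\mathcal P|^2+O(\epsilon').\label{ord}
\end{align}
The constants in $O(\epsilon')$ depend only on $N$ and, below, on $I$. We take $\epsilon'$ small compared with $\epsilon$ and $u_c$.

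\subsection{The jump in the entropy}

Call $\beta$ \emph{cold} if $\mathbb P(|\mathcal P|>u_c/2)\to0$ as $L\to\infty$, and \emph{hot} otherwise.

Consider $g=|\mathcal P/N|^{2k}$ with $k\ge0$ an integer. This weight is a nonnegative combination of products of characters. Hence $Z^g$ is a nonnegative combination of traces of $e^{-\beta H}$ over sectors with static charges, and $\ln Z^g$ is convex in $\beta$. For every $\beta'>0$,
\[
\ln Z(\beta')\ge\ln Z^g(\beta')\ge\ln Z(\beta)+\ln\av g-(\beta'-\beta)\mathcal E_g .
\]
If $\av g$ stays bounded away from zero, it follows that every limit point of $\mathcal E_g/n$ lies in $[e(\beta+),e(\beta-)]$.

At a cold point take $k=0$, and use (\ref{energy}) and (\ref{dis}). At a hot point take a subsequence on which the ordered alternative has probability bounded below. Then $\av g$ is bounded below for each $k$. As $L\to\infty$ and then $k\to\infty$, the weighted measure concentrates on (\ref{ord}). We conclude that
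\begin{align}
\beta\text{ cold}&\quad\Longrightarrow\quad e(\beta+)\le CM^{-2b/3},\label{cold}\\
\beta\text{ hot}&\quad\Longrightarrow\quad e(\beta-)\ge C_FJu_c^2-O(\epsilon').\label{hot}
\end{align}

The energy decreases with $\beta$, so no hot point lies at larger $\beta$ than a cold point. There is therefore a $\beta_c$ such that all larger $\beta$ in our range are cold and all smaller ones are hot. By monotonicity, (\ref{cold}) and (\ref{hot}) hold for both one-sided energies away from $\beta_c$.

For $\beta<\beta_c$, equation (\ref{energy}) with $g=1$ now gives $\liminf_L\av Q\ge u_c^2-O(\epsilon')$. By (\ref{dis}) and (\ref{ord}), the same bound holds for $\av{|\mathcal P|^2}$. This proves (c).

Our range of $\beta$ has bounded length, and $p=O(M^{-b})$ at its upper end, by (\ref{pressure}). Integrating (\ref{cold}) gives $p\le CM^{-2b/3}$ for $\beta\ge\beta_c$. Hence $s\le CM^{-2b/3}\ln M$ for $\beta>\beta_c$. With (\ref{dis}), this proves (b).

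It remains to locate $\beta_c$. Since $\Phi(J)\ge u_c^2(J-J_c)$, the bound on $p(\beta_c)$ gives $J(\beta_c)\le J_c+CM^{-2b/3}$. Suppose instead that $J(\beta_c)<J_c$, and let $\beta_0<\beta_c$ correspond to $J_c$. Then (\ref{hot}) gives $p(\beta_0)-p(\beta_c)\ge c(\beta_c-\beta_0)$. Both values of $p$ are $O(M^{-b})$, so $\beta_c-\beta_0=O(M^{-b})$. This proves (a), and shows that $\beta_c$ is interior to the range.

\subsection{The string tension}

To prove (d) we embed an Ising model in the Polyakov loops, as Wolff did for vector spins \cite{wol}. The reflection we use is charge conjugation.

For each plaquette write
\[
\exp\Big\{\frac{4\kappa}D\int_0^\beta\Real\tr\,U_p\,dt\Big\}=e^{-4N\kappa\beta/D}(1+w_p),\qquad0\le w_p\le e^{8N\kappa\beta/D}-1 .
\]
Expand the product over $p$, and call $p$ \emph{marked} if the term $w_p$ is chosen. Given the fields, the marks are independent, each with probability at most $w_p$.

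Call a cube \emph{defective} if it is bad or if one of its cells contains a corner of a marked plaquette. Each plaquette affects a bounded number of cubes, and each cube is affected by $O(M^4)$ plaquettes. For $\kappa\le\kappa_1(N,M)$, any $j$ given cubes are therefore defective with probability at most $(2\zeta)^j$. Redefine the islands using defective cubes, and keep only the outermost ones. For $\beta>\beta_c$, with probability tending to one, all clusters are small and all cells outside the islands have label $0$.

Integrate out the links, and condition on the marks and on each unordered pair $\{\Omega_v,\Omega_v^*\}$. What remains is an Ising model for $\sigma_v=\mathrm{sign}\,\Imag P_v$. By (\ref{K}), a link lying in no marked plaquette gives a pair coupling $j_{vw}$ with
\[
|j_{vw}|\le2q|\Imag P_v||\Imag P_w|+Cq^{4/3}\le2qa_va_w .
\]
Each connected set of marked plaquettes lies in one island. It gives a positive weight that is even in its spins, by charge conjugation.

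We use two standard inequalities. Replacing each Ising coupling by a number at least as large as its modulus bounds $|\av{\sigma_v\sigma_w}|$ from above \cite{gin}. For a ferromagnet with pair couplings, $\av{\sigma_v\sigma_w}$ is at most the sum over self-avoiding walks from $v$ to $w$ of the product of the couplings \cite{fis}. By the first inequality we may make the couplings inside each island infinite, which contracts it to one spin, and use $2qa_va_w$ elsewhere. We then apply the second.

Summing over the site at which a walk passes through a cell with label $0$ gives the factor
\[
2q\sum_{v\in x}a_v^2\le\theta J/6\le\lambda/6 ,
\]
where we used (a). There are at most $6^k$ paths of $k$ steps in $\Lambda$. All walk segments from a cell $x'$ to a cell $y'$, with their intermediate cells outside the islands, therefore have total weight at most $CM\lambda^{|x'-y'|}$.

A self-avoiding walk visits each contracted island at most once, and distinct islands arise from disjoint clusters. On averaging, a visited cluster of $j$ cubes thus contributes a probability factor $(2\zeta)^j$. Extract the factor $\lambda^{|x-y|/2}$ by the triangle inequality. The sum over the displacement of each segment is then at most $CM$. The sum over the shape of each island and its entry and exit cells is at most $\sum_{j\ge1}(C\zeta)^j\le C'\zeta$. Hence
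\[
\limsup_L|\av{\Imag P_v\,\Imag P_w}|\le CM\lambda^{|x-y|/2}\sum_{k\ge0}(CM\zeta)^k .
\]
The series converges for large $M$.

Finally, centre symmetry gives $\av{P_vP_w}=0$ for $N\ge3$, and $\av{P_vP_w^*}$ is real by charge conjugation. Thus $\av{P_vP_w^*}=2\av{\Imag P_v\,\Imag P_w}$. This proves (d) and completes the proof of the theorem.

\section{Conclusions}

On a three-dimensional lattice of sufficiently large, finite coordination number, $SU(N)$ gluodynamics has a first order deconfinement transition for every $N\ge3$ and every fixed $\kappa<\kappa_*$. The transition temperature and the jump in the entropy per site satisfy
\begin{equation}
\frac{C_F}{T_c}=\ln\frac{6M}{J_c}+O(M^{-\gamma}),\qquad\Delta s\ge\big(J_cu_c^2-o(1)\big)\ln M .
\end{equation}
The entropy per site is at most $M^{-\gamma}$ just below $T_c$, and so at every lower temperature. The mechanism proposed in \cite{kkm,gm,mil}, an abrupt release of entropy when the gauge projection orders, is therefore a property of the true Gibbs state in this regularization.

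For $\kappa\le\kappa_1$, the string tension measured by the Polyakov loop correlator is at least $\frac12T\ln(1/\lambda)$ as $T_c$ is approached from below. Above $T_c$ the correlator has long range order, so the tension drops discontinuously to zero. For larger $\kappa<\kappa_*$ we have shown that the order parameter below $T_c$ is polynomially small in $M$, but not that it is exactly zero.

We have not estimated how large $M$ must be. Nor does the theorem test the continuum estimate $T_c/m_G\simeq0.18$ of \cite{mil}. At $\kappa=0$ the lightest glueball has mass $m_G=4C_F$, so here $m_G/T_c=4\ln(6M/J_c)+O(M^{-\gamma})$, which depends on the lattice.

\end{document}
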